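\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Chiral supersolid with and without Raman coupling: exact results for Rydberg-dressed Bose--Einstein condensates with spin--orbit coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chiral supersolids in spin--orbit-coupled Rydberg-dressed condensates have been predicted by numerical minimization in finite systems. For balanced Rydberg interactions, the chirality has been attributed to the Raman coupling $\Omega_R$. We prove, within Gross--Pitaevskii theory and without an ansatz, that the phase exists in the thermodynamic limit and needs neither Raman coupling nor a trap. An exact sum rule relates the circulation of the flow around the density peaks to the energy gained from the spin--orbit coupling $\kappa$. It shows that for $\Omega_R\ge2\kappa^2$ every nonuniform ground state is chiral. For immiscible contact interactions and weak spin--orbit coupling, we remove the restriction on $\Omega_R$ altogether. Whenever the spinless gas prefers a modulated state, every ground state in a large box has a density modulation throughout the box, a nonzero phase stiffness, and a circulation per atom of exact order $\kappa^2$. At $\Omega_R=0$ the handedness is chosen spontaneously, so this line is a first-order transition between two chiral supersolids. Chirality without Raman coupling is also proved in a harmonic trap.
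\end{abstract}

\maketitle

\section{Introduction}

A supersolid combines a spontaneous density modulation with a superfluid response \cite{Leggett}. Rydberg dressing can produce this state in a Bose--Einstein condensate (BEC), because it creates a soft-core repulsion whose Fourier transform changes sign \cite{Henkel}. For a single component, the nonclassical inertia of the Gross--Pitaevskii (GP) ground state was analyzed in Refs.~\cite{JPR,ABJ}. Lewin and Nam \cite{LN} proved that at high density the ground states of the infinite system are nonuniform everywhere. In these spinless models the minimizer in a box is a positive function and carries no current.

Spin--orbit coupling (SOC), now available in one and two dimensions \cite{Lin,Wu}, allows ground states with currents and spin textures \cite{Wang,XuHan}. Han \emph{et al.} \cite{Han} found numerically that Rashba SOC and soft-core interactions give a chiral supersolid, in which the flow circulates in the same sense in every cell. They tuned the three Rydberg couplings separately and mainly studied unequal intracomponent couplings. They also observed that the handedness is chosen spontaneously when those two couplings coincide. Related textures were later found numerically in dipolar gases \cite{Dong}.

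Su \emph{et al.} \cite{Su} considered fully balanced Rydberg interactions and immiscible contact interactions in a harmonic trap. Their simulations gave a chiral supersolid with Raman coupling and a mirror-symmetric supersolid without it. These calculations leave three questions open. Is the chiral state the global minimum of the energy? Does it survive in the thermodynamic limit? Is the Raman coupling needed?

Here we answer these questions analytically for the model of Ref.~\cite{Su}, in two regimes. The first is $\Omega_R\ge2\kappa^2$, with arbitrary SOC strength $\kappa$. The second is weak SOC, with arbitrary Raman coupling $\Omega_R$, including zero. In both regimes, provided the spinless gas prefers a modulated state, every ground state is a chiral supersolid, with bounds that do not depend on the size of the system. We assume nothing about the lattice or the spin texture. To our knowledge, this is the first proof of the phase in the thermodynamic limit. It also shows that with balanced interactions the Raman coupling is not the origin of the chirality at weak SOC; it only selects the handedness.

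Section II defines the model and the order parameters. Section III derives the sum rule, states and proves the bulk theorem, and then treats the trap. Section IV summarizes the results and their limits.

\section{Theoretical model}

We take $\hbar$, the atomic mass and the blockade radius as units. Let $\psi=(\psi_1,\psi_2)^T$, $\rho=|\psi|^2$ and $\mathbf p=-i\nabla$. At Raman resonance, the grand potential of the two-dimensional model of Ref.~\cite{Su} is
\begin{equation}
F[\psi]=\int d\mathbf r\Big[\tfrac12|\nabla\psi|^2+\kappa\re\psi^\dagger\bm\sigma\!\cdot\!\mathbf p\,\psi+\Omega_R|\psi_1|^2+(V-\mu)\rho+\tfrac\beta2\rho^2+\gamma|\psi_1\psi_2|^2+\tfrac12\rho\,(U*\rho)\Big],
\label{F}
\end{equation}
where $U(\mathbf r)=\widetilde C_6/(1+r^6)$ with $\widetilde C_6>0$. The contact couplings are $\beta_{11}=\beta_{22}=\beta>0$ and $\beta_{12}=\beta+\gamma$. We assume $\gamma\ge0$; the immiscible case is $\gamma>0$. The Raman term $\Omega_R\sigma_z/2$ has been shifted by a constant, so that $\mu>0$ is measured from the lower spin level. We write $N_j=\int|\psi_j|^2$ and $N=N_1+N_2$.

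A \emph{bulk ground state} is a global minimizer of $F$ with $V=0$ in a periodic box of side $L$. A \emph{trapped ground state} is a global minimizer at fixed $N$ with $V=\omega_c^2r^2/2$. Both exist by the direct method and are smooth by elliptic regularity.

Time reversal $T\psi=(\psi_2^*,-\psi_1^*)^T$ and the mirror operation $\psi(x,y)\mapsto\sigma_x\psi(x,-y)$ both exchange the two components. They are symmetries when $\Omega_R=0$, and in general they reverse the sign of the Raman term. It therefore suffices to take $\Omega_R\ge0$.

Where $\rho>0$, write $\psi=\sqrt\rho\,\chi$ and $\mathbf S=\chi^\dagger\bm\sigma\chi$. With $\Pi_a=p_a+\kappa\sigma_a$ for $a=x,y$, the conserved current and the velocity are $j_a=\re\psi^\dagger\Pi_a\psi$ and $\mathbf v=\mathbf j/\rho$. Our measure of chirality is
\begin{equation}
\Gamma=\int_{\rho>0}\rho\,\nabla\times\mathbf v\;d\mathbf r=\int_0^\infty dt\oint_{\partial\{\rho>t\}}\mathbf v\cdot d\mathbf l .
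\label{Gamma}
\end{equation}
The second form follows from Stokes' theorem. It is the circulation around the density peaks, summed over all contour levels. The quantity $\Gamma$ is unchanged by translations, rotations and global phases, and it changes sign under $T$ and under the mirror operation. A state with $\Gamma\ne0$ therefore cannot be superposed on its mirror image, and we call it chiral. The Mermin--Ho relation \cite{MH} links $\Gamma$ to the spin texture: $\nabla\times\mathbf v=2\pi q+\kappa(\partial_xS_y-\partial_yS_x)$, where $q$ is the topological charge density.

We measure the superfluid response in the bulk by the Leggett--Saslow phase stiffness \cite{Leggett,Saslow},
\begin{equation}
f_s=\min_{|\mathbf n|=1}\ \inf_{\vartheta\ \rm periodic}\ \frac1N\int\rho\,|\mathbf n+\nabla\vartheta|^2 d\mathbf r.
\label{fs}
\end{equation}
It gives the cost of a phase twist at fixed density and spin texture.

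Finally, we compare $\psi$ with the polarized state $\Phi=(0,\sqrt\rho)^T$ of the same density. The difference is $G=F[\psi]-F[\Phi]=\int g$, with
\begin{equation}
g=e+\kappa\rho\re\chi^\dagger\bm\sigma\!\cdot\!\mathbf p\,\chi+\Omega_R|\psi_1|^2,\qquad e=\tfrac12\rho|\nabla\chi|^2+\gamma|\psi_1\psi_2|^2 .
\label{g}
\end{equation}
We set $e=g=0$ where $\rho=0$; this is harmless, since $\nabla\psi=0$ almost everywhere on that set. Every ground state minimizes $G$ among states of the same density, so $G\le0$. Thus $-G$ is the energy gained from SOC.

\section{Results and discussion}

\subsection{Circulation sum rule}

The first result holds both in the bulk and in the trap, for every Rydberg strength.

\begin{theorem}\label{t1}
Every ground state satisfies $|\Gamma|\le4\kappa^2N$ and
\begin{equation}
\Gamma\ \ge\ -2G+2(\Omega_R-2\kappa^2)N_1 .
\label{ineq}
\end{equation}
If $\kappa\ne0$ and $\Omega_R\ge2\kappa^2$, then $\Gamma>0$ if and only if $\rho$ is not constant.
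\end{theorem}

The value $\Omega_R=2\kappa^2$ is where the ring of single-particle minima shrinks to a point. In the phase diagram of Ref.~\cite{Su} at $\Omega_R=10$, the theorem shows that every ground state with $0<|\kappa|\le\sqrt5$ is chiral. The proof completes a square, as one does for the Pauli operator \cite{AC} and for chiral magnets at critical coupling \cite{BRS}.

\emph{Proof.} For any two spinors, $\partial_a(u^\dagger u')=i[u^\dagger\Pi_au'-(\Pi_au)^\dagger u']$. Together with $[\Pi_x,\Pi_y]=2i\kappa^2\sigma_z$, this gives
\begin{equation}
\nabla\times\mathbf j=2\im\big[(\Pi_x\psi)^\dagger\Pi_y\psi\big]-2\kappa^2\rho S_z .
\label{curl}
\end{equation}
Split $\Pi_a\psi$ into parts parallel and orthogonal to $\psi$:
\[
\Pi_a\psi=\Big(v_a-\frac{i\,\partial_a\rho}{2\rho}\Big)\psi+\xi_a,\qquad\psi^\dagger\xi_a=0,
\]
and put $|\xi|^2=|\xi_x|^2+|\xi_y|^2$. The parallel parts contribute $\nabla\rho\times\mathbf v$ to the right side of Eq.~(\ref{curl}). Hence
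\begin{equation}
\rho\,\nabla\times\mathbf v=2\im\xi_x^\dagger\xi_y-2\kappa^2\rho S_z .
\label{vort}
\end{equation}
Also, $\sum_a|\Pi_a\psi|^2=|\nabla\psi|^2+2\kappa\re\psi^\dagger\bm\sigma\!\cdot\!\mathbf p\,\psi+2\kappa^2\rho$ equals $\rho v^2+|\nabla\sqrt\rho|^2+|\xi|^2$. Therefore
\begin{equation}
2g=\rho v^2+|\xi|^2-2\kappa^2\rho+2\Omega_R|\psi_1|^2+2\gamma|\psi_1\psi_2|^2 .
\label{gxi}
\end{equation}
Now add Eqs.~(\ref{vort}) and (\ref{gxi}), and use $|\xi|^2+2\im\xi_x^\dagger\xi_y=|\xi_x-i\xi_y|^2$ and $\rho(1+S_z)=2|\psi_1|^2$. Integration gives the sum rule
\begin{equation}
\Gamma+2G=2(\Omega_R-2\kappa^2)N_1+\int\Big[\rho v^2+|\xi_x-i\xi_y|^2+2\gamma|\psi_1\psi_2|^2\Big]d\mathbf r .
\label{sumrule}
\end{equation}
This implies Eq.~(\ref{ineq}). Since $G\le0$, Eq.~(\ref{gxi}) gives $\int|\xi|^2\le2\kappa^2N$. Equation (\ref{vort}) then gives $|\Gamma|\le4\kappa^2N$.

Next we bound $G$ from above. Let $\mathbf b$ be a smooth real vector field, periodic in the bulk and compactly supported in the trap. For $0<\tau\le1$, take the trial spinor
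\[
\tilde\chi=\frac{(\zeta,1)^T}{\sqrt{1+|\zeta|^2}},\qquad\zeta=i\kappa\tau(b_x-ib_y).
\]
It satisfies $\re\tilde\chi^\dagger\bm\sigma\!\cdot\!\mathbf p\,\tilde\chi=\kappa\tau\,\nabla\!\cdot\!\mathbf b/(1+|\zeta|^2)$ and $|\nabla\tilde\chi|\le|\nabla\zeta|$. Comparing the ground state with $\sqrt\rho\,\tilde\chi$ yields
\begin{equation}
G\le\kappa^2\tau\int\rho\,\nabla\!\cdot\!\mathbf b+\kappa^2\tau^2\int\rho\Big[\tfrac12|\nabla\mathbf b|^2+\big(\Omega_R+\gamma\rho+\kappa^2|\nabla\!\cdot\!\mathbf b|\big)|\mathbf b|^2\Big].
\label{trial}
\end{equation}
If $\rho$ is not constant, we can choose $\mathbf b$ so that the first integral is negative. Small $\tau$ then gives $G<0$, and so $\Gamma>0$ when $\Omega_R\ge2\kappa^2$. If $\rho$ is constant, then $\Gamma=\int\nabla\times\mathbf j=0$. \hfill$\square$

\subsection{Chiral supersolid in the thermodynamic limit}

Let $\hat U(\mathbf k)=\int Ue^{-i\mathbf k\cdot\mathbf r}d\mathbf r$. The best uniform state of the spinless gas has density $\rho_0=\mu/[\beta+\hat U(0)]$ and grand potential $f_0=-\mu\rho_0/2$ per unit area. We assume that this state is not optimal:

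\medskip
\noindent\textbf{(M)} For some smooth real periodic function $u_0$, the state $(0,u_0)^T$ has mean grand potential $f_0-\Delta$ per unit area, with $\Delta>0$.
\medskip

This condition does not involve $\kappa$, $\Omega_R$ or $\gamma$. A weak cosine modulation shows that it holds beyond the roton instability, that is, when $k^2/4+\rho_0[\beta+\hat U(\mathbf k)]<0$ for some $\mathbf k$. Since $\nabla^2U(0)=0$, we have $\int k^2\hat U\,d\mathbf k=0$, so $\hat U$ takes negative values. Hence (M) holds if $\widetilde C_6/\beta$ is large enough and $\mu$ is then taken large enough.

\begin{theorem}\label{t2}
Fix $\beta,\gamma,\mu,\widetilde C_6>0$ satisfying \textup{(M)}. There is $\kappa_0>0$ with the following property. Let $\kappa\neq0$ and $\Omega_R\ge0$, and suppose that
\[
|\kappa|\le\kappa_0\qquad\text{or}\qquad\Omega_R\ge2\kappa^2 .
\]
Then, for all sufficiently large $L$, every bulk ground state has these properties, after replacing $\psi$ by $T\psi$ if necessary when $\Omega_R=0$:
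\begin{itemize}
\item[(i)] $\int_\Lambda|\nabla\rho|^2\ge cR^2$ for every square $\Lambda$ of side $R$ with $R_1\le R\le L/2$;
\item[(ii)] $f_s\ge c$;
\item[(iii)] $c\kappa^2\le\Gamma/N\le4\kappa^2$;
\item[(iv)] $N_1/N\le C\kappa^2$, provided $|\kappa|\le\kappa_0$.
\end{itemize}
The positive constants $c$, $C$, $R_1$ are independent of $L$ and of the ground state. They and the required size $L$ are uniform on bounded parts of the stated region of $(\kappa,\Omega_R)$.
\end{theorem}

Properties (i)--(iii) are what we mean by a chiral supersolid. At $\Omega_R=0$ the functional is mirror symmetric, yet none of its ground states is. The ground states fall into two classes, exchanged by $T$, with opposite circulation and opposite, nearly complete polarization. For $0<|\kappa|\le\kappa_0$, both $\Gamma/N$ and $(N_1-N_2)/N$ therefore jump when $\Omega_R$ changes sign.

We prove the theorem in the next two subsections. From now on, $c$ and $C$ denote positive constants that may change from line to line. They depend only on $\beta,\gamma,\mu,\widetilde C_6$, on $u_0$, and on an upper bound for $|\kappa|$ and $\Omega_R$. We use an auxiliary square lattice of sites $\nu$. Its spacing is chosen between $1$ and $2$ so that the lattice, and the blocks introduced later, fit the box. All estimates are uniform in this spacing, and we write them for spacing $1$.

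\subsection{Phase stiffness and density modulation}

A bulk ground state solves $H\psi=0$, where
\begin{equation}
H=\tfrac12(\Pi_x^2+\Pi_y^2)-\kappa^2-\mu+\beta\rho+U*\rho+\mathrm{diag}\big(\Omega_R+\gamma|\psi_2|^2,\ \gamma|\psi_1|^2\big).
\end{equation}
The identity $\nabla^2\rho=2\sum_a(|\Pi_a\psi|^2-\re\psi^\dagger\Pi_a^2\psi)$ gives $\frac14\nabla^2\rho\ge(\beta\rho-\mu-\kappa^2)\rho$. Evaluating this at the maximum of $\rho$ shows that
\begin{equation}
\rho\le\rho_m=(\mu+\kappa^2)/\beta .
\end{equation}
Interior elliptic estimates \cite{GT} then bound $\psi$ and its first three derivatives by $C$.

Consider any sequence of translated ground states with $L\to\infty$ and bounded $\kappa,\Omega_R$. A subsequence converges locally in $C^2$, together with its parameters. We call the limit a \emph{limit state}. It solves $H\psi=0$ on the plane. Its second variation $Q[u]$ is nonnegative for every compactly supported Lipschitz spinor $u$. Here $Q[u]$ is $\langle u,Hu\rangle$ plus terms bilinear in the functions $\re(\psi_1^*u_1)$ and $\re(\psi_2^*u_2)$.

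\begin{lemma}\label{l1}
For every limit state, the set $\{\rho>0\}$ is nonempty and connected.
\end{lemma}

\emph{Proof.} If $\psi\equiv0$, then $Q[(0,\eta)^T]=\int(\frac12|\nabla\eta|^2-\mu\eta^2)$ for real $\eta$. This is negative for slowly varying $\eta$, so $\psi\not\equiv0$.

For connectedness we use the logarithmic cutoff argument familiar from two-dimensional Liouville theorems \cite{BCN}. Let $\mathcal O$ be a component of $\{\rho>0\}$, and let $\psi_{\mathcal O}$ equal $\psi$ on $\mathcal O$ and zero elsewhere. This function is Lipschitz. Choose real compactly supported $\eta_n$ with $\eta_n=1$ for $r\le n$ and $\int|\nabla\eta_n|^2\to0$, and set $u_n=i\eta_n\psi_{\mathcal O}$. The functions $\re(\psi_j^*u_{n,j})$ vanish. Testing $H\psi=0$ against $\eta_n^2\psi_{\mathcal O}$ therefore gives
\[
Q[u_n]=\tfrac12\int_{\mathcal O}\rho|\nabla\eta_n|^2\to0 .
\]
By the Cauchy--Schwarz inequality for the nonnegative form $Q$, we get $\re\langle u,Hu_n\rangle\to0$ for every test spinor $u$. Thus $H\psi_{\mathcal O}=0$.

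The unique continuation theorem \cite{Aronszajn} states that a vector function in $H^2_{\rm loc}(\mathbb R^2)$ with $|\nabla^2u|\le C(|u|+|\nabla u|)$ vanishes identically if it vanishes on an open set. It applies to $\psi_{\mathcal O}$ by elliptic regularity. Since $\psi_{\mathcal O}$ would vanish on any second component, there is none. \hfill$\square$

\emph{Proof of (ii).} There are constants $c_1,c_2,R_2,R_3>0$ such that, for large $L$:
\begin{itemize}
\item every disk of radius $R_2$ contains a point with $\rho\ge c_1$;
\item any two such points within distance $2R_2+2$ are joined by a path of length at most $R_3$ on which $\rho\ge c_2$.
\end{itemize}
Indeed, if the first statement failed we would obtain a vanishing limit state. If the second failed, we would obtain a limit state with $\{\rho>0\}$ disconnected. The first statement and the gradient bound also give
\begin{equation}
cL^2\le N\le CL^2 .
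\label{N}
\end{equation}

Choose such a point $P_\nu$ within $R_2$ of each site $\nu$, periodically. By the gradient bound, $\rho\ge c_2/2$ within a fixed distance $\delta$ of the paths. Let $\Theta=\mathbf n\cdot\mathbf r+\vartheta$, and let $\bar\Theta$ be its average over disks of radius $\delta$. Integrating $\nabla\bar\Theta$ along the path between the points of two neighboring sites gives
\[
|\bar\Theta(P_{\nu'})-\bar\Theta(P_\nu)|^2\le C\int_{|\mathbf r-\nu|\le C}\rho|\nabla\Theta|^2 .
\]
Along each closed row of sites, these differences add up to $n_xL$. The Cauchy--Schwarz inequality, summed over rows, gives $n_x^2L^2\le C\int\rho|\nabla\Theta|^2$. Columns give the same bound for $n_y$. With Eq.~(\ref{N}) this proves (ii). \hfill$\square$

\emph{Proof of (i).} We use a local energy comparison, in the spirit of Ref.~\cite{LN}. Let $F_\Lambda$ be Eq.~(\ref{F}) with all integrations restricted to $\Lambda$. The Rydberg interaction between $\Lambda$ and its complement is at most $CR$. Replace $\psi$ inside $\Lambda$ by $(0,u_0)^T$, interpolating linearly over a boundary strip of unit width. Minimality then gives
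\begin{equation}
F_\Lambda[\psi]\le(f_0-\Delta)R^2+CR .
\label{up}
\end{equation}

For a lower bound, Eq.~(\ref{curl}) lets us write the first three terms of the integrand in Eq.~(\ref{F}) as
\[
\tfrac12|(\Pi_x-i\Pi_y)\psi|^2-\tfrac12\nabla\times\mathbf j+(\Omega_R-2\kappa^2)|\psi_1|^2 .
\]
Their integral over $\Lambda$ is at least $-(2\kappa^2-\Omega_R)_+\rho_mR^2-CR$, where $x_+=\max(x,0)$. In the Rydberg term, use $2\rho\rho'=\rho^2+\rho'^2-(\rho-\rho')^2$, where $\rho'=\rho(\mathbf r')$. Since $\Lambda$ is convex,
\[
\iint_{\Lambda\times\Lambda}U(\mathbf r-\mathbf r')(\rho-\rho')^2\le\frac{m_2}2\int_\Lambda|\nabla\rho|^2,\qquad m_2=\int r^2U\,d\mathbf r<\infty .
\]
Finally, $\frac12[\beta+\hat U(0)]\rho^2-\mu\rho\ge f_0$. Combining these bounds with Eq.~(\ref{up}) gives
\begin{equation}
\frac{m_2}8\int_\Lambda|\nabla\rho|^2\ge\big[\Delta-(2\kappa^2-\Omega_R)_+\rho_m\big]R^2-CR .
\end{equation}
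The bracket is at least $\Delta/2$ if $\Omega_R\ge2\kappa^2$ or if $|\kappa|$ is small. This proves (i). \hfill$\square$

Now take $\mathbf b=\nabla\rho$ in Eq.~(\ref{trial}). By (i), the first integral is at most $-cL^2$. By the derivative bounds, the second is at most $CL^2$. A small fixed $\tau$ gives
\begin{equation}
G\le-c\kappa^2L^2 .
\label{gain}
\end{equation}
With Theorem \ref{t1} and Eq.~(\ref{N}), this proves (iii) when $\Omega_R\ge2\kappa^2$.

\subsection{Spontaneous chirality without Raman coupling}

For $\Omega_R<2\kappa^2$ the last term in Eq.~(\ref{ineq}) is negative, and we must show that $N_1$ is small. We first treat $\Omega_R=0$ with $|\kappa|\le1$. Since $|\bm\sigma\!\cdot\!\mathbf p\,\chi|\le\sqrt2|\nabla\chi|$, Eq.~(\ref{g}) and $G\le0$ give
\begin{equation}
g\ge\tfrac12e-2\kappa^2\rho,\qquad\int e\le C\kappa^2L^2 .
\label{ebound}
\end{equation}
This bound still allows large domains of opposite polarization, which would cancel in $\Gamma$. We exclude them by an argument of Peierls type \cite{Peierls}: we reverse the domains with $T$ and erase the walls. The difficulty is that the condensate phases on the two sides of an erased wall do not match. We repair the mismatch in a thin layer, using the standard device of averaging over the possible cuts.

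\subsubsection*{Regular sites}

Let $K_\nu$ be the disk of radius $4$ around the site $\nu$.

\begin{lemma}\label{l2}
There is $c_0\in(0,1/4]$ with the following property. Let $|\kappa|\le c_0$ and $L\ge3/c_0$, and define $\epsilon_\nu=\int_{|\mathbf r-\nu|<1/c_0}e$. If $\epsilon_\nu<c_0$, then $\rho\ge c_0$ and $|S_z|\ge1/2$ on $K_\nu$.
\end{lemma}

\emph{Proof.} Otherwise, take counterexamples with $c_0\to0$, centered at the origin. They give a limit state with $\kappa=0$ and $e\equiv0$. By Lemma \ref{l1}, $\chi$ is then a single constant spinor on $\{\rho>0\}$, and $\chi_1\chi_2=0$ because $\gamma>0$. Thus $\sqrt\rho=\chi^\dagger\psi$ is a nonnegative, nonzero solution of a scalar Schr\"odinger equation with bounded potential. By the strong maximum principle it is strictly positive. So the limit has $\rho>0$ and $|S_z|=1$ everywhere, which contradicts local uniform convergence. \hfill$\square$

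Call $\nu$ \emph{regular} if $\epsilon_\nu<c_0$, and let $s_\nu$ be the sign of $S_z$ on $K_\nu$. Neighboring regular sites have the same sign. Put $\psi^-=\psi$ and $\psi^+=T\psi$, so that $\psi^{s_\nu}$ is mostly spin-down on $K_\nu$. Its normalized spinor satisfies $\int_{K_\nu}(|\nabla\chi|^2+|\chi_1|^2)\le C\epsilon_\nu$. By the Poincar\'e inequality there is a complex number $z_\nu$ with $|z_\nu|=1$ such that
\begin{equation}
\|\psi^{s_\nu}-z_\nu\Phi\|_{H^1(K_\nu)}\le C\epsilon_\nu^{1/2}.
\label{close}
\end{equation}
At irregular sites, set $z_\nu=1$. For any two corners of a plaquette,
\begin{equation}
|z_\nu-z_{\nu'}|\le C(\epsilon_\nu^{1/2}+\epsilon_{\nu'}^{1/2}).
\label{dz}
\end{equation}
If both corners are regular, this follows from Eq.~(\ref{close}) on the overlap of their disks. Otherwise it is trivial, because one of the two $\epsilon$'s is at least $c_0$.

\subsubsection*{Light and heavy blocks}

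Let $W\ge1/c_0$ be an integer, let $0<\theta<c_0/2$, and let $L\ge9W$. Both $W$ and $\theta$ will be fixed below; until then, $c$ and $C$ do not depend on them. Divide the lattice into blocks $B$ of $W\times W$ sites, and let $B^*$ be the $3\times3$ array of blocks centered on $B$. Call $B$ \emph{heavy} if
\[
\epsilon(B)=\sum_{\nu\in B^*}\epsilon_\nu\ge\theta W,
\]
and \emph{light} otherwise.

If $B$ is light, then $B^*$ contains $n_B\le\epsilon(B)/c_0<W/2$ irregular sites. Call a row or column of $B^*$ \emph{clean} if it contains none of them. Every clean row crosses every clean column, so all clean lines have one sign $s(B)$.

Two light blocks $B$ and $B'$ that touch, even at a corner, have the same sign. To see this, note that $B$ lies in both $B^*$ and $B'^*$, and that one of its $W$ rows is clean in both.

Call a site of a light block $B$ \emph{defective} unless it is regular with sign $s(B)$. A defective site lies on no clean row and no clean column. Hence $B$ has at most $n_B^2\le C\theta^2W^2$ defective sites.

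\begin{lemma}\label{l3}
One can fix $\theta$, $W$ and $\kappa_0>0$ so that, for $|\kappa|\le\kappa_0$ and $L\ge9W$, no bulk ground state at $\Omega_R=0$ has a heavy block.
\end{lemma}

\emph{Proof.} Suppose there are $n_h>0$ heavy blocks. We construct a state of lower energy. Let $d(\nu)$ be the distance from $\nu$ to the union of the heavy blocks, in the maximum norm, and put $h=W^{1/4}$. Choose $d_0\in\{2W+1,\dots,3W\}$ and $\alpha\in[0,2\pi)$ independently and uniformly at random. For sites with $d(\nu)\le d_0$, define
\[
\eta_\nu=\Big(1-\frac{d_0-d(\nu)}h\Big)_+,\qquad\varphi_\nu=\mathrm{Arg}(e^{i\alpha}z_\nu)\in(-\pi,\pi],\qquad z'_\nu=e^{i(\eta_\nu\varphi_\nu-\alpha)} .
\]
Thus $z'_\nu=z_\nu$ at $d=d_0$, while $z'_\nu=e^{-i\alpha}$ for $d\le d_0-h$. Let $w_\nu$ be the bilinear tent functions of the lattice, which sum to one, and let $B_\nu$ be the block containing $\nu$. The trial state is
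\begin{equation}
\psi'=\sum_{d(\nu)\le d_0}w_\nu z'_\nu\Phi+\sum_{d(\nu)>d_0}w_\nu\psi^{s(B_\nu)} .
\end{equation}
It is a convex combination of spinors of length $\sqrt\rho$, so $|\psi'|^2\le\rho$. As $U\ge0$, the Rydberg energy does not increase. Let $\ell$ denote the remaining, local part of the integrand in Eq.~(\ref{F}). It satisfies $\ell(T\psi)=\ell(\psi)$ pointwise. There are three kinds of plaquettes.

(a) \emph{Outer plaquettes} have $d>d_0$ at all corners. The corners lie in touching light blocks, so $\psi'$ equals $\psi$ or $T\psi$ on the whole plaquette. The value of $\ell$ is unchanged.

(b) \emph{Mixed plaquettes} have corners with $d=d_0$ and corners with $d=d_0+1$. All corners lie in light blocks of one sign $s$, and
\[
\psi'-\psi^s=\sum_{d(\nu)=d_0}w_\nu(z_\nu\Phi-\psi^s).
\]
Both $\psi'$ and $\psi^s$ are bounded, with bounded gradients. By Eq.~(\ref{close}), each corner with $d=d_0$ raises $\int\ell$ by at most $C\epsilon_\nu^{1/2}$ if it is not defective, and by at most $C$ if it is.

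(c) \emph{Inner plaquettes} have $d\le d_0$ at all corners. There $\psi'=Z\Phi$, where $Z=\sum w_\nu z'_\nu$ and
\[
1-|Z|^2=\tfrac12\sum_{\nu,\nu'}w_\nu w_{\nu'}|z'_\nu-z'_{\nu'}|^2 .
\]
The first component of $\psi'$ vanishes, so its SOC and $\gamma$ terms are zero. Hence
\[
\ell(\psi')-\ell(\Phi)\le C\big(|\nabla Z|^2+\big|\nabla|Z|^2\big|+1-|Z|^2\big)\le C\max|z'_\nu-z'_{\nu'}|^2,
\]
with the maximum taken over pairs of corners. Using $\ell(\psi)-\ell(\Phi)=g$ and Eq.~(\ref{ebound}), we obtain
\begin{equation}
\ell(\psi')-\ell(\psi)\le-\tfrac12e+C\kappa^2+C\max|z'_\nu-z'_{\nu'}|^2 .
\label{inner}
\end{equation}
The last term vanishes unless some corner has $d>d_0-h$. In that case we use
\[
|z'_\nu-z'_{\nu'}|^2\le C\big(h^{-2}+|\varphi_\nu-\varphi_{\nu'}|\big).
\]
If the angle between $z_\nu$ and $z_{\nu'}$ is $\phi\in[0,\pi]$, the branch cut separates them with probability $\phi/2\pi$. The mean of $|\varphi_\nu-\varphi_{\nu'}|$ over $\alpha$ is therefore at most $2\phi$. By Eq.~(\ref{dz}), the last term of Eq.~(\ref{inner}) has mean at most $C(h^{-2}+\sum_{\rm corners}\epsilon_\nu^{1/2})$.

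We now add these contributions. The inner plaquettes cover the disks that define $\epsilon(B)$ for every heavy $B$, and each point is counted a bounded number of times. The term $-e/2$ therefore contributes at most $-c\theta Wn_h$. All sites with $d\le4W$ lie in at most $81n_h$ blocks, so the term $C\kappa^2$ contributes at most $C\kappa^2W^2n_h$.

The other costs arise on plaquettes having a corner with $d_0-h<d\le d_0$. Their corners all lie in light blocks among those $81n_h$. A given plaquette is of this kind with probability at most $(h+2)/W$. In each light block, the Cauchy--Schwarz inequality gives $\sum\epsilon_\nu^{1/2}\le W(\theta W)^{1/2}\le W^{3/2}$. Apart from defective sites, the mean cost is thus at most
\[
Cn_h\frac hW\Big(\frac{W^2}{h^2}+W^{3/2}\Big)=2Cn_hW^{3/4}.
\]
A given defective site has $d=d_0$ with probability at most $1/W$. These sites add at most $C\theta^2Wn_h$ on average. Altogether,
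\begin{equation}
\big\langle F[\psi']-F[\psi]\big\rangle_{d_0,\alpha}\le n_h\Big[-c\theta W+C\big(\theta^2W+W^{3/4}+\kappa^2W^2\big)\Big].
\end{equation}
Choose $\theta$ small, then $W$ large, and then $\kappa_0\le c_0$ small, so that each positive term is at most $c\theta W/4$. The mean is then negative. Some choice of $d_0$ and $\alpha$ lowers $F$, which is a contradiction. \hfill$\square$

\emph{Proof of (iv) and of the rest of (iii).} We now regard $\theta$ and $W$ as constants. At $\Omega_R=0$ all blocks are light, so they all have the same sign. Applying $T$ if necessary, we take this sign to be negative. By Eq.~(\ref{ebound}), the number of defective sites is at most
\[
\sum_Bn_B^2\le\frac W{2c_0}\sum_B\epsilon(B)\le C\int e\le C\kappa^2L^2 .
\]
Around every other site, $|\psi_2|^2\ge3c_0/4$, so $|\psi_1|^2\le Ce$ there. Therefore
\begin{equation}
N_1\le C\kappa^2L^2 .
\label{N1}
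\end{equation}

This bound extends to every $\Omega_R>0$. Write $F=F_0+\Omega_RN_1$, and let $\psi_0$ be a minimizer of $F_0$ that obeys Eq.~(\ref{N1}). Any minimizer $\psi$ of $F$ satisfies
\[
\Omega_R\big(N_1[\psi]-N_1[\psi_0]\big)\le F_0[\psi_0]-F_0[\psi]\le0 .
\]
With Eq.~(\ref{N}), this proves (iv).

Finally, let $0\le\Omega_R<2\kappa^2\le2$. Equations (\ref{ineq}), (\ref{gain}) and (\ref{N1}) give
\begin{equation}
\Gamma\ge-2G-4\kappa^2N_1\ge(c\kappa^2-C\kappa^4)L^2 .
\end{equation}
After decreasing $\kappa_0$ once more, this proves (iii) and completes the proof of Theorem \ref{t2}. \hfill$\square$

\subsection{Harmonic trap and the role of immiscibility}

The trapped system of Ref.~\cite{Su} is also chiral without Raman coupling when the SOC is weak.

\begin{theorem}\label{t3}
Fix $N,\omega_c,\beta,\gamma,\widetilde C_6>0$. There is $\kappa_1>0$ such that, for $0<|\kappa|\le\kappa_1$ and all $\Omega_R\ge0$, every trapped ground state has $\Gamma\ne0$. In particular, no such ground state is mirror symmetric.
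\end{theorem}

\emph{Proof.} By Theorem \ref{t1}, we only need to consider $\Omega_R<2\kappa^2$. Suppose there are ground states with $\Gamma=0$ along a sequence $0\ne\kappa\to0$. We may assume $N_1\le N_2$. For $\Omega_R>0$ this follows by comparison with $T\psi$, and for $\Omega_R=0$ it can be arranged by applying $T$.

The kinetic and trap energies are bounded. A subsequence therefore converges weakly in $H^1$, and strongly in $L^2$ and $L^4$, to a ground state of the problem with $\kappa=\Omega_R=0$. For this limit $G=\int e\le0$, so $e\equiv0$ and $\Phi$ is also a ground state. The strong maximum principle gives $\rho>0$. Hence $\chi$ is constant and one component vanishes. It follows that $N_1\to0$ along the subsequence.

Choose a compactly supported $\mathbf b$ with $\int\rho\,\nabla\!\cdot\!\mathbf b<0$ for the limiting density. Equation (\ref{trial}) gives $G\le-c\kappa^2$ far along the subsequence. Then Eq.~(\ref{ineq}) gives $\Gamma\ge(2c-4N_1)\kappa^2>0$, a contradiction. \hfill$\square$

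The mirror-symmetric supersolid reported in Ref.~\cite{Su} at $\kappa=4$ thus cannot remain the ground state as the SOC is reduced toward zero.

At $\Omega_R=0$, the hypothesis $\gamma>0$ cannot be dropped from Theorem \ref{t2} or Theorem \ref{t3}. Let $\gamma=\Omega_R=0$, and let $\psi$ be a ground state. The spinors $\psi$ and $T\psi$ are orthogonal at every point. By Kramers' argument, the single-particle Hamiltonian has no matrix element between them. Hence $\psi\cos t+(T\psi)\sin t$ has the same density and energy for every $t$. Its circulation passes continuously from $\Gamma$ to $-\Gamma$ as $t$ goes from $0$ to $\pi/2$. So some ground state has $\Gamma=0$.

\section{Conclusions}

We have proved that the balanced Rydberg-dressed BEC with two-dimensional SOC and immiscible contact interactions has a chiral supersolid phase in the thermodynamic limit. Under condition (M), the phase contains the whole region $\Omega_R\ge2\kappa^2>0$ and a whole strip $0<|\kappa|\le\kappa_0$, including its edge $\Omega_R=0$. The mechanism is given by the sum rule (\ref{sumrule}). A density modulation always lets the gas gain energy from SOC, and in a polarized gas that gain forces a circulation of definite sign. At weak SOC, immiscibility supplies the polarization, so no Raman coupling, interaction imbalance or trap is required.

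These results are statements of GP theory, and they have the following limits. We prove that the density is modulated everywhere, but not that it is periodic or that the texture is an antiskyrmion lattice. The stiffness $f_s$ is the response at fixed density and texture; relaxation of the spin can lower the full superfluid density \cite{Zhang}. The constants $\kappa_0$ and $\kappa_1$ come from compactness arguments and are not explicit. Stronger SOC with $\Omega_R<2\kappa^2$ is not settled, and we make no claim about the point $\kappa=4$, $\Omega_R=10$ displayed in Ref.~\cite{Su}, or about the dissipative dynamics studied there. The sum rule remains exact at that point and can serve as a test of numerical ground states.

\end{document}
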